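\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\title{A classification of elementary amenable bounded automata groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem*{claim*}{Claim}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\IMG}{\mathrm{IMG}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\EG}{\mathrm{EG}}
\newcommand{\SG}{\mathrm{SG}}
\newcommand{\normal}{\trianglelefteq}
\newcommand{\Xt}{X^{*}}
\newcommand{\Xo}{X^{\omega}}
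\newcommand{\grp}[1]{\langle #1 \rangle}

\begin{document}

\begin{abstract}
We prove that a bounded automata group is elementary amenable if and only if it is (locally finite)-by-(virtually abelian), if and only if it satisfies a law. This answers a question of Juschenko, Steinberg, and Wesolek and proves their conjecture on generalized basilica groups. A self-replicating bounded automata group is shown to be infinite cyclic, infinite dihedral, or weakly branch and not elementary amenable. We also show that the iterated monodromy group of a post-critically finite rational map is elementary amenable only for power maps, Chebyshev maps, and Latt\`es maps.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Finite groups and abelian groups are amenable, and amenability passes to subgroups, quotients, extensions, and directed unions. The groups obtained in this way form M. Day's class $\EG$ of \emph{elementary amenable groups}, \cite{Day}. C. Chou, \cite{Chou}, proved that no group of intermediate growth lies in $\EG$, so the groups constructed by R. Grigorchuk in \cite{Gri} are amenable without being elementary amenable. If the same operations are applied to all groups of subexponential growth, one obtains the larger class $\SG$ of \emph{subexponentially amenable groups}. The basilica group lies outside $\SG$, by Grigorchuk and A. \.Zuk \cite{GZ}, and is amenable, by L. Bartholdi and B. Vir\'ag \cite{BV}.

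The first Grigorchuk group and the basilica group are \emph{bounded automata groups}, a class introduced by S. Sidki in \cite{Sid}. Bartholdi, V. Kaimanovich, and V. Nekrashevych, \cite{BKN}, showed that all of these groups are amenable, and automata of linear and quadratic activity were later treated in \cite{AAV,JNS}. It remains to decide which of these groups are amenable for elementary reasons. Following the criteria of K. Juschenko in \cite{Ju}, this problem was taken up by Juschenko, B. Steinberg, and P. Wesolek.

\begin{quest}[{cf. \cite[Question 1.1]{JSW}}]\label{qu:main}
Which bounded automata groups are elementary amenable, and how far from abelian can they be?
\end{quest}

Four special cases are settled in \cite{JSW}. Elementary amenability forces the group to be virtually abelian for iterated monodromy groups of post-critically finite polynomials, for self-replicating groups of abelian wreath type, and for groups containing an odometer. For balanced generalized basilica groups, it forces the group to be (locally finite)-by-(virtually abelian). We answer Question~\ref{qu:main} for all bounded automata groups, and each of the four results follows from those below. Definitions are collected in Section~\ref{sec:prelim}.

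\subsection{Bounded automata groups}
The main theorem does not need self-similarity, so it applies as well to every finitely generated subgroup of a bounded automata group.

\begin{thm}[See Theorem~\ref{thm:main} and Corollary~\ref{cor:law}]\label{thm:main_intro}
For a finitely generated group $G$ of bounded finite state automorphisms of a regular rooted tree, the following are equivalent:
\begin{enumerate}
\item $G$ is elementary amenable.
\item $G$ satisfies a non-trivial law.
\item $G$ is (locally finite)-by-(virtually abelian).
\item There is $L\normal G$ such that $L$ embeds in a Cartesian power of a finite group and $G/L$ is virtually abelian.
\end{enumerate}
\end{thm}

The locally finite part cannot be removed, since the lamplighter group is a bounded automata group, \cite[Section 9.3]{JSW}. Examples in Section~\ref{ssec:wreath} show that neither ``bounded'' nor ``finite state'' can be omitted.

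Generalized basilica groups are particular bounded automata groups, so we obtain \cite[Conjecture 1.7]{JSW}.

\begin{cor}
An elementary amenable generalized basilica group is (locally finite)-by-(virtually abelian).
\end{cor}

Theorem~\ref{thm:main_intro} also shows that a finitely generated torsion-free elementary amenable subgroup of a bounded automata group is virtually abelian. In particular, no bounded automata group contains $\Zb\wr\Zb$.

\subsection{Level transitive groups}
For level transitive groups the conclusion is stronger, and the finite state hypothesis is unnecessary.

\begin{thm}[See Corollary~\ref{cor:level_trans} and Theorem~\ref{thm:finite-by-wb}]\label{thm:trans_intro}
Let $G$ be a finitely generated level transitive group of bounded automorphisms. Either $G$ is virtually abelian, or $G$ is finite-by-(weakly branch) and not elementary amenable. If $G$ has exponential growth, then $G\notin\SG$.
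\end{thm}

\begin{thm}[See Corollary~\ref{cor:trichotomy}]\label{thm:self-rep_intro}
Let $G\leq\Aut(\Xt)$ be a finitely generated self-replicating group of bounded automorphisms. Either $G$ is infinite cyclic or infinite dihedral, or $G$ is weakly branch on $\Xt$ and not elementary amenable.
\end{thm}

\subsection{Iterated monodromy groups}
The iterated monodromy group of a rational map is in general not a bounded automata group. A separate argument nevertheless extends the theorem of \cite{JSW} from polynomials to rational maps and identifies the exceptions.

\begin{thm}[See Theorem~\ref{thm:rational} and Corollary~\ref{cor:poly}]
Let $f$ be a post-critically finite complex rational map of degree $d\geq 2$. The group $\IMG(f)$ is elementary amenable if and only if $f$ is conjugate to $z^{\pm d}$, to a Chebyshev polynomial or its negative, or to a Latt\`es map. For every other post-critically finite polynomial, $\IMG(f)$ is weakly branch.
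\end{thm}

For quadratic polynomials, the last assertion is due to Bartholdi and Nekrashevych, \cite{BN}.

\subsection{Groups of unbounded activity}
In the self-replicating case we can also treat automata of polynomial activity, of any degree.

\begin{thm}[See Theorem~\ref{thm:activity}]\label{thm:activity_intro}
Let $G$ be a finitely generated, self-replicating, elementary amenable group of finite state automorphisms. If all elements have activity $o(2^n)$, then $G$ is virtually abelian. If all elements have polynomial activity, then $G$ is infinite cyclic or infinite dihedral.
\end{thm}

The bound $o(2^n)$ is optimal; see Section~\ref{ssec:lamp}.

\subsection{The method}
The results on bounded automorphisms come from one fact, Theorem~\ref{thm:normal}: along any ray on which it has an infinite orbit, a normal subgroup has groups of sections of finite index in those of the whole group. Thus, passing to a normal subgroup does not make the group simpler. Exploiting such a phenomenon to exclude elementary amenability is the strategy of \cite{GZ,Ju,JSW}.

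The proof uses the large sets with bounded boundary that occur in the Schreier graphs of these groups. Such sets are well known; see \cite{Bon,JNS}. The closest statement known to us is a lemma of N. Matte Bon, Nekrashevych, and T. Zheng, \cite[Section 2]{MNZ}: in a transitive action whose Schreier graph has more than one end, a finitely generated normal subgroup with infinite image has finitely many orbits. For us it is essential that the normal subgroup need not be finitely generated. Other ways in which the geometry of Schreier graphs constrains solvable or elementary amenable groups appear in \cite{LBMB} and \cite[Section 6]{BDPR}.

\section{Preliminaries}\label{sec:prelim}
Suppose that $G$ acts on a set containing $U$. As in \cite{JSW}, $G_{(U)}$ denotes the pointwise stabilizer of $U$. When $U$ is invariant, $G^U:=G/G_{(U)}$ is the group induced on $U$. A \textbf{subquotient} of a group is a quotient of a subgroup. We use Dietzmann's lemma, \cite[14.5.7]{Rob}, in the form that a finite subgroup with finitely many conjugates has finite normal closure.

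\subsection{Bounded automorphisms}
Fix a finite set $X$ with $d:=|X|\geq 2$. The finite words over $X$ form a rooted tree $\Xt$, whose boundary is the space $\Xo$ of infinite words. The prefix of length $n$ of $\xi\in\Xo$ is written $\xi_n$. For $g\in\Aut(\Xt)$ and $v\in\Xt$, the \textbf{section} $g_v\in\Aut(\Xt)$ is defined by $g(vw)=g(v)g_v(w)$. We have
\[
g_{vw}=(g_v)_w\quad\text{and}\quad (gh)_v=g_{h(v)}h_v.
\]
For $G\leq\Aut(\Xt)$, the map $\phi_v\colon g\mapsto g_v$ is a homomorphism on $G_{(v)}$. Its image is the \textbf{group of sections} $\sec_G(v)$. We write $\St_G(n):=G_{(X^n)}$ for the level stabilizer, and we call $G$ \textbf{level transitive} if it is transitive on each $X^n$.

\begin{defn}
The \textbf{activity} of $g\in\Aut(\Xt)$ is the function
\[
\alpha_g(n):=|\{v\in X^n\mid g_v\neq 1\}|.
\]
The element $g$ is \textbf{bounded} if $\alpha_g$ is bounded, and \textbf{finite state} if it has finitely many distinct sections. By a \textbf{bounded group} we mean a finitely generated group of bounded automorphisms.
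\end{defn}

For a finite set $Y$ of automorphisms, put $\alpha_Y:=\sum_{y\in Y}\alpha_y$. A finite index subgroup of a bounded group is again a bounded group. A group is \textbf{self-similar} if it contains all sections of its elements, and a \textbf{bounded automata group} is a self-similar bounded group of finite state automorphisms.

\subsection{Components}
A group $G\leq\Aut(\Xt)$ acts on $\Xo$ by isometries, so the closures of its orbits are minimal sets and partition $\Xo$. We call them the \textbf{components} of $G$. If $H\leq G$ has finite index, then a component $\Omega$ of $G$ is the union of at most $[G:H]$ components of $H$, and each of them is open in $\Omega$.

\begin{lem}\label{lem:power}
Suppose that $G$ acts minimally on a compact space $\Omega$, that $H\leq G$ has finite index, and that $U\subseteq \Omega$ is non-empty, open, and $H$-invariant. Then a finite index subgroup of $G^\Omega$ embeds in a finite direct power of $H^U$.
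\end{lem}
\begin{proof}
Finitely many translates $g_iU$ cover $\Omega$. The normal core $H_0$ of $H$ preserves each of them, so $H_0^\Omega$ embeds in $\prod_iH_0^{g_iU}$. Each factor is isomorphic to $H_0^U\leq H^U$.
\end{proof}

\begin{lem}\label{lem:finite_orbit}
Let $\Omega$ be a component of $G\leq\Aut(\Xt)$, let $\xi\in\Omega$, and let $N\normal G$. If $N\xi$ is finite, then $N^\Omega$ is finite.
\end{lem}
\begin{proof}
By normality, all orbits of $N$ in $G\xi_n$ have size $|N\xi_n|$. This size is constant from some level $m$ on. An element of $N$ fixing $X^m$ therefore fixes $G\xi_n$ pointwise for all $n\geq m$, and so it fixes $\Omega$ pointwise.
\end{proof}

\subsection{Self-replicating groups}
A self-similar group $G$ is \textbf{self-replicating} if it is transitive on $X$ and $\sec_G(x)=G$ for $x\in X$. It is then level transitive, and $\sec_G(v)=G$ for all $v\in\Xt$.

\begin{lem}\label{lem:sec_normal}
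Suppose that $G$ is self-replicating and $N\normal G$. The group $\sec_N(v)$ is normal in $G$ and depends only on $|v|$. If $\sec_N(x)=N$ and the orbits of $N$ on $X$ have size $k$, then its orbits on $X^n$ have size $k^n$. In particular, $N=1$ if $k=1$.
\end{lem}
\begin{proof}
Normality holds because $\phi_v$ maps $G_{(v)}$ onto $G$. For $g\in G$, we then have $\sec_N(g(v))=g_v\sec_N(v)g_v^{-1}=\sec_N(v)$. If $\sec_N(x)=N$, then $\sec_N(v)=N$ for all $v$. Thus, $N_{(v)}$ acts on $vX$ as $N$ acts on $X$, and the claim follows by induction on $n$.
\end{proof}

\subsection{Elementary classes}
Call a non-empty class of groups $\mc{C}$ \textbf{admissible} if it is closed under isomorphisms, subgroups, quotients, finite direct products, and overgroups of finite index. Let $E(\mc{C})$ be the smallest class that contains $\mc{C}$ and is closed under subgroups, quotients, extensions, and directed unions. The virtually abelian groups form an admissible class, for which $E(\mc{C})=\EG$. The groups whose finitely generated subgroups all have subexponential growth form another, for which $E(\mc{C})=\SG$.

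\section{Technical results}\label{sec:tech}
In this section, $G\leq\Aut(\Xt)$ is generated by a finite symmetric set $Y$, and $\xi\in\Xo$. Set
\[
K_n:=\{g\in G_{(\xi_n)}\mid g_{\xi_n}=1\}\quad\text{and}\quad K:=\bigcup_{n\geq 0}K_n.
\]
The groups $K_n$ increase with $n$, and $K$ fixes $\xi$.

\subsection{Mapping a level into a coset space}

\begin{lem}\label{lem:tau}
Suppose that $J\leq G$ has infinite index and contains $K_n$. There are elements $t(v)\in G$ with $t(v)(\xi_n)=v$, for $v\in G\xi_n$, such that the map $\tau\colon G\xi_n\to G/J$ given by $\tau(v):=t(v)J$ has the following properties:
\begin{enumerate}
\item If $g\in G$ and $g_v=1$, then $\tau(g(v))=g\tau(v)$.
\item Every fiber of $\tau$ has at most $\alpha_Y(n)$ elements.
\end{enumerate}
\end{lem}
\begin{proof}
Declare $u,v\in G\xi_n$ equivalent if some $g\in G$ has $g(u)=v$ and $g_u=1$. For one vertex $u$ in each class, choose any $t(u)$ sending $\xi_n$ to $u$. For the other vertices $v$ of the class, put $t(v):=gt(u)$ with $g$ as above. The section $t(v)_{\xi_n}$ is then constant on each class. If $g_v=1$, it follows that $t(g(v))^{-1}gt(v)$ fixes $\xi_n$ and has trivial section there. This element lies in $K_n\leq J$, which gives (1).

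For (2), take $p_0\in G/J$. Since $G/J$ is infinite, there are distinct points $p_0,\dots,p_r$ with $p_{i+1}=y_ip_i$ for some $y_i\in Y$ and with $\tau^{-1}(p_r)$ empty. By (1), $y_i$ sends each $v\in\tau^{-1}(p_i)$ with $(y_i)_v=1$ into $\tau^{-1}(p_{i+1})$. Hence,
\[
|\tau^{-1}(p_i)|-|\tau^{-1}(p_{i+1})|\leq|\{v\in\tau^{-1}(p_i)\mid (y_i)_v\neq 1\}|.
\]
The fibers are disjoint, so summing over $i$ yields $|\tau^{-1}(p_0)|\leq\alpha_Y(n)$.
\end{proof}

\subsection{Normal subgroups}

\begin{prop}\label{prop:orbits}
Suppose that $G$ is a bounded group and $G\xi$ is infinite, and set $C:=\sup_n\alpha_Y(n)$. Let $H$ be a finite index subgroup of $G$ containing $K$, and let $N\normal H$. If $NK$ has infinite index in $G$, then $|N\xi|\leq C$.
\end{prop}
\begin{proof}
Suppose not, and take $m$ with $|N\xi_m|>C$. Choose a finite set $F\subseteq N$ with the same image as $N$ in $\Sym(X^m)$. For each $h\in H$, we have $|Fh\xi_m|=|hN\xi_m|>C$. Choose also a finite set $R$ with $G=RH$.

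The elements $rfr^{-1}$ with $r\in R$ and $f\in F$ are finite in number and bounded, whereas $|G\xi_n|\to\infty$. There are thus $n\geq m$ and $v\in G\xi_n$ such that all of these elements have trivial section at $v$. Apply Lemma~\ref{lem:tau} with $J:=NK$, and write $t(v)=rh$ with $r\in R$ and $h\in H$. For $f\in F$,
\[
\tau(rfr^{-1}(v))=rfhJ=rh(h^{-1}fh)J=\tau(v).
\]
The vertex $rfr^{-1}(v)$ has prefix $rfh(\xi_m)$, so we obtain more than $C$ vertices in one fiber of $\tau$. This contradicts Lemma~\ref{lem:tau}.
\end{proof}

\begin{thm}\label{thm:normal}
Let $G$ be a bounded group, $\Omega$ the component containing $\xi$, and $N\normal G$. If $N^\Omega$ is infinite, then the following hold for all large $n$:
\begin{enumerate}
\item $NK_n=NK$, and this subgroup has finite index in $G$.
\item $\sec_N(\xi_n)$ has finite index in $\sec_G(\xi_n)$.
\item There is a finite index subgroup $H\leq G_{(\xi_n)}$ that induces the same group as $N_{(\xi_n)}$ on $\Omega\cap\xi_n\Xo$.
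\end{enumerate}
\end{thm}
\begin{proof}
The orbit $N\xi$ is infinite by Lemma~\ref{lem:finite_orbit}, so $NK$ has finite index by Proposition~\ref{prop:orbits}. It is therefore finitely generated, and the chain $NK_n$ reaches it. For such $n$, the group
\[
H:=NK_n\cap G_{(\xi_n)}=N_{(\xi_n)}K_n
\]
has finite index in $G_{(\xi_n)}$. As $K_n$ acts trivially on $\xi_n\Xo$, claims (2) and (3) follow.
\end{proof}

In the setting of the theorem, (3) shows that $N\xi$ contains an orbit of a finite index subgroup of $G$. It also shows that $N^\Omega$ has an infinite finitely generated subquotient, so $N^\Omega$ is not locally finite.

\subsection{An isoperimetric bound}
A theorem of A. Wilkie and L. van den Dries, \cite{WvdD}, states that a group is virtually cyclic if, for some finite generating set and some $j\geq 1$, the sphere of radius $j$ has at most $j$ elements. In any other finitely generated group, the ball of radius $\rho$ thus has at least $\rho^2/2$ elements. We combine this with the averaging argument of T. Coulhon and L. Saloff-Coste, \cite{CSC}. The group $G$ need not be bounded here.

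\begin{prop}\label{prop:iso}
Suppose that $K_n\leq J\normal H\leq G$, where $r:=[G:H]$ is finite and $H/J$ is not virtually cyclic. Then $|G\xi_n|\leq 145\,r\,\alpha_Y(n)^3$.
\end{prop}
\begin{proof}
Put $\alpha:=\alpha_Y(n)$, and let $A\subseteq G/J$ be the image of the map $\tau$ of Lemma~\ref{lem:tau}. Then $|G\xi_n|\leq\alpha|A|$, and in particular $\alpha\geq1$. Call $(p,y)\in A\times Y$ an exit if $yp\notin A$. In this case $y_v\neq 1$ for all $v\in\tau^{-1}(p)$, so there are at most $\alpha$ exits.

The group $\Lambda:=H/J$ acts freely on $G/J$ from the right, commuting with $G$. Lifting a spanning tree of the Schreier graph of $G/H$, we find a connected set $D$ of $r$ vertices in the Schreier graph of $G/J$ such that $G/J=\bigsqcup_{\lambda\in\Lambda}D\lambda$. The finite symmetric set $\Sigma:=\{\sigma\in\Lambda\mid YD\cap D\sigma\neq\emptyset\}$ generates $\Lambda$, and an edge joins $D\lambda$ to $D\sigma\lambda$ for each $\sigma\in\Sigma$.

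Set $B:=\{\lambda\mid D\lambda\subseteq A\}$. A set $D\lambda$ meeting both $A$ and its complement contains an exit, so there are at most $\alpha$ such sets. Hence, $|A|\leq r(|B|+\alpha)$. If $\lambda\in B$, $\sigma\in\Sigma$, and $\sigma\lambda\notin B$, then either $D\sigma\lambda$ is one of these sets or $D\lambda$ contains an exit. Thus, $|\sigma B\setminus B|\leq2\alpha$, and so $|\gamma B\setminus B|\leq 2\alpha\rho$ for all $\gamma$ in the ball of radius $\rho$ in $\Lambda$.

Suppose that $B$ is non-empty, and take $\rho:=\lceil2\sqrt{|B|}\rceil\leq3\sqrt{|B|}$. The ball of radius $\rho$ has at least $2|B|$ elements, and $\sum_{\gamma\in\Lambda}|\gamma B\cap B|=|B|^2$. Some $\gamma$ in this ball therefore has $|\gamma B\cap B|\leq|B|/2$. We deduce that $|B|/2\leq6\alpha\sqrt{|B|}$. In all cases $|B|\leq144\alpha^2$, and the bound follows.
\end{proof}

\section{Elementary amenable bounded groups}

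\subsection{The action on a component}

\begin{thm}\label{thm:component}
Let $\mc{C}$ be an admissible class, $G$ a bounded group, and $\Omega$ a component of $G$. If $G^\Omega\in E(\mc{C})$, then $G^\Omega\in\mc{C}$.
\end{thm}
\begin{proof}
Let $\mc{B}$ be the class of groups that lie outside $\mc{C}$ and are isomorphic to $G^\Omega$ for some bounded group $G$ and component $\Omega$. By Lemma~\ref{lem:power}, if $G^\Omega\in\mc{B}$, then $H^U\in\mc{B}$ for every finite index $H\leq G$ and every component $U\subseteq\Omega$ of $H$.

\begin{claim*}
If $\Gamma\in\mc{B}$ and $M\normal\Gamma$, then $M$ or $\Gamma/M$ has a subquotient in $\mc{B}$.
\end{claim*}

Write $\Gamma=G^\Omega$ and $M=N^\Omega$ with $N\normal G$, and take $\xi\in\Omega$. If $M$ is infinite, take $H$ as in Theorem~\ref{thm:normal}(3), and let $U$ be the component of $H$ containing $\xi$. Then $H^U\in\mc{B}$ is a subquotient of $M$. If $M$ is finite, take $H:=\St_G(m)$ with $m$ so large that $H^\Omega\cap M=1$. Then $H^\Omega$ embeds in $\Gamma/M$ and maps onto a group $H^U\in\mc{B}$. This proves the claim.

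Let $\mc{N}$ be the class of groups with no subquotient in $\mc{B}$. It contains $\mc{C}$ and is closed under subgroups and quotients. It is closed under directed unions, because members of $\mc{B}$ are finitely generated. To check extensions, suppose that $L\normal\Lambda$ and that $\Lambda_0\leq\Lambda$ maps onto $\Gamma\in\mc{B}$. The image $M$ of $\Lambda_0\cap L$ is a subquotient of $L$, and $\Gamma/M$ is a subquotient of $\Lambda/L$. By the claim, $L$ and $\Lambda/L$ are not both in $\mc{N}$. We conclude that $E(\mc{C})\subseteq\mc{N}$, so $E(\mc{C})$ is disjoint from $\mc{B}$.
\end{proof}

\begin{cor}\label{cor:level_trans}
A level transitive bounded group is virtually abelian if it lies in $\EG$, and it has subexponential growth if it lies in $\SG$.
\end{cor}

\subsection{The general case}

\begin{lem}\label{lem:kernel}
Let $G$ be a bounded group of finite state automorphisms. There are finitely many components $\Omega_1,\dots,\Omega_r$ of $G$ such that $L:=G_{(\Omega_1\cup\dots\cup\Omega_r)}$ embeds in a Cartesian power of a finite group.
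\end{lem}
\begin{proof}
Let $Y$ be a finite symmetric generating set. For $y\in Y$, the set $\{v\mid y_v\neq1\}$ is closed under prefixes and has boundedly many vertices on each level, so it contains only finitely many rays. Let $\Omega_1,\dots,\Omega_r$ be the components containing these rays, for all $y\in Y$. Let $T$ consist of the empty word and all prefixes of points of $\bigcup_i\Omega_i$. The set $T$ is $G$-invariant and is fixed pointwise by $L$.

For $y\in Y$ and $v\notin T$, K\"onig's lemma shows that $(y_v)_w\neq 1$ for only finitely many $w$. Only finitely many automorphisms occur as $y_v$, so there is $D$ such that $y_{vw}=1$ whenever $y\in Y$, $v\notin T$, and $|w|=D$. These vertices $vw$ form a $G$-invariant set, so every element of $G$ has trivial section at each of them.

A vertex outside $T$ has the form $uxw$ with $u\in T$, $x\in X$, and $ux\notin T$. An element of $L$ fixes $u$, and it can alter only $x$ and the first $D$ letters of $w$. Every orbit of $L$ on $\Xt$ thus has at most $d^{D+1}$ elements, and $L$ embeds in a Cartesian power of $\Sym(d^{D+1})$.
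\end{proof}

\begin{thm}\label{thm:main}
For a bounded group $G$ of finite state automorphisms, the following are equivalent:
\begin{enumerate}
\item $G$ is elementary amenable.
\item $G^\Omega$ is virtually abelian for every component $\Omega$.
\item There is $L\normal G$ such that $L$ embeds in a Cartesian power of a finite group and $G/L$ is virtually abelian.
\item $G$ is (locally finite)-by-(virtually abelian).
\end{enumerate}
\end{thm}
\begin{proof}
Theorem~\ref{thm:component} shows that (1) implies (2). Given (2), take $L$ from Lemma~\ref{lem:kernel}. The quotient $G/L$ embeds in $\prod_iG^{\Omega_i}$, so (3) holds. A Cartesian power of a finite group $F$ is locally finite, because a finitely generated group has only finitely many homomorphisms to $F$. Hence, (3) implies (4), and (4) clearly implies (1).
\end{proof}

The same proof shows that such a group $G$ lies in $\SG$ exactly when it is (locally finite)-by-(of subexponential growth).

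\subsection{Virtually abelian self-replicating groups}

\begin{lem}\label{lem:va}
Suppose that $G$ is self-replicating, virtually abelian, and generated by a finite symmetric set $Y$ with $\alpha_Y(n)^3=o(d^n)$. Then $G$ is infinite cyclic or infinite dihedral.
\end{lem}
\begin{proof}
Fix $x\in X$, and define $K_n$ for $\xi:=xxx\cdots$. The groups $G_{(x)}$ and $G$ have the same Hirsch length, so the kernel $K_1$ of the surjection $\phi_x$ is finite. As $\phi_x$ maps $K_{n+1}$ onto $K_n$, we have $|K_n|=|K_1|^n$. The finite subgroups of $G$ have bounded order, so all $K_n$ are trivial. Proposition~\ref{prop:iso}, with $J=1$ and $H=G$, now shows that $G$ is virtually cyclic.

Let $W$ be the largest finite normal subgroup of $G$. Its preimage under the isomorphism $\phi_x\colon G_{(x)}\to G$ lies in $W$ by Dietzmann's lemma, and so equals $W$. Thus, $W$ fixes $x$ and $\sec_W(x)=W$, so $W=1$ by Lemma~\ref{lem:sec_normal}. An infinite virtually cyclic group with no non-trivial finite normal subgroup is infinite cyclic or infinite dihedral.
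\end{proof}

\section{Weakly branch groups}\label{sec:wb}
A level transitive group of automorphisms of an infinite, locally finite rooted tree is \textbf{weakly branch} if for every vertex $v$, some non-trivial element moves only vertices below $v$.

\begin{thm}[{Ab\'ert, \cite{Ab}}]\label{thm:abert}
A weakly branch group satisfies no non-trivial law.
\end{thm}

Until Corollary~\ref{cor:law}, $G$ is a bounded group and $\Omega$ is a component for which $G^\Omega$ is not virtually abelian. By Lemma~\ref{lem:power}, $H^U$ is then not virtually abelian whenever $H\leq G$ has finite index and $U\subseteq\Omega$ is non-empty, open, and $H$-invariant. We say that a subgroup of $G$ is \textbf{finite on} a set $U$ if it has a finite index subgroup fixing $U$ pointwise. We abbreviate $\St_G(n)$ to $\St(n)$.

\subsection{A quotient tree}
We build a tree from the normal subgroups of the level stabilizers, in the spirit of J. Wilson's analysis of just infinite groups, \cite{Wil}.

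\begin{lem}\label{lem:prime}
Let $H\leq G$ have finite index, let $U\subseteq\Omega$ be a component of $H$, and let $A,B\normal H$. If neither $A$ nor $B$ is finite on $U$, then $A\cap B$ is not finite on $U$.
\end{lem}
\begin{proof}
Take $\xi\in U$ and a large $n$, and put $V:=U\cap\xi_n\Xo$. Theorem~\ref{thm:normal}, applied to $H$, gives finite index subgroups $H_1$ and $H_2$ of $H_{(\xi_n)}$ that induce on $V$ the same groups as $A_{(\xi_n)}$ and $B_{(\xi_n)}$. The commutator subgroup of $(H_1\cap H_2)^V$ is then induced by elements of $A\cap B$. If $A\cap B$ is finite on $U$, then $(H_1\cap H_2)^V$ is finitely generated and finite-by-abelian. It is thus virtually abelian, a contradiction.
\end{proof}

Let $\mc{P}_n$ be the finite set of components of $\St(n)$ in $\Omega$. The group $G$ permutes $\mc{P}_n$ transitively, and each member lies in some $v\Xo$ with $|v|=n$. For $U\in\mc{P}_n$, put $P(U):=\St(n)_{(U)}$, a normal subgroup of $\St(n)$. For $U,V\in\mc{P}_n$, write $U\preceq V$ if $P(U)$ is finite on $V$. Finitely many $\St(n)$-translates of any non-empty open subset of $V$ cover $V$, so
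\begin{equation}\label{eq:open}
U\preceq V\ \text{ if $P(U)$ is finite on a non-empty open subset of $V$.}
\end{equation}

The relation $\preceq$ is reflexive, transitive, and $G$-invariant. The sets $\{V\mid U\preceq V\}$ all have the same size, so $\preceq$ is also symmetric. Let $\mc{Q}_n$ be the partition of $\Omega$ into the unions of the equivalence classes.

Suppose that $U'\preceq V'$ in $\mc{P}_{n+1}$, and let $U\supseteq U'$ and $V\supseteq V'$ lie in $\mc{P}_n$. Since $P(U)\cap\St(n+1)\leq P(U')$, we have $U\preceq V$ by \eqref{eq:open}. Hence, $\mc{Q}_{n+1}$ refines $\mc{Q}_n$. These partitions are therefore the levels of a rooted tree $\mc{T}$, on which $G$ acts level transitively. Let $Z$ be the boundary of $\mc{T}$, and let $\pi\colon\Omega\to Z$ be the natural equivariant continuous surjection. For $W\in\mc{Q}_n$, put $R_W:=\St(n)_{(\Omega\setminus W)}$.

\begin{lem}\label{lem:tree}
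\begin{enumerate}
\item If $W\in\mc{Q}_n$ contains $V\in\mc{P}_n$, then $R_W$ is not finite on $V$.
\item The space $Z$ is infinite.
\end{enumerate}
\end{lem}
\begin{proof}
The group $R_W$ is the intersection of $\St(n)$ with the groups $P(U)$ for $U\in\mc{P}_n$ outside $W$. None of these is finite on $V$, so (1) follows from Lemma~\ref{lem:prime}.

Suppose that $\mc{Q}_n=\mc{Q}_m$ for all $n\geq m$. Take $\xi\in U\in\mc{P}_m$, and define $K_n$ and $K$ for the group $H:=\St(m)$ and the point $\xi$. For $n\geq m$, let $U_n\in\mc{P}_n$ contain $\xi$. All members of $\mc{P}_n$ inside $U$ are equivalent, so $P(U_n)$ is finite on $U$. As $K_n\cap\St(n)\leq P(U_n)$, the group $K_n^U$ is finite. It is normalized by $H_{(\xi_n)}$, so its normal closure in $H^U$ is finite by Dietzmann's lemma.

Letting $N$ be the normal closure of $K$ in $H$, we see that $N^U$ is locally finite. By Theorem~\ref{thm:normal}, it is finite. Put $J:=NH_{(U)}$. The group $H/J=H^U/N^U$ is not virtually cyclic, since $H^U$ is not. Proposition~\ref{prop:iso} then bounds $|H\xi_n|$ independently of $n$, although $U$ is infinite. This contradiction proves (2).
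\end{proof}

\begin{thm}\label{thm:finite-by-wb}
The group $G^Z$ is weakly branch on $\mc{T}$, and the kernel of $G^\Omega\to G^Z$ is finite. In particular, $G$ satisfies no non-trivial law.
\end{thm}
\begin{proof}
The orbits of $G$ on $Z$ are dense, hence infinite. Suppose that $N\normal\St(n)$ is not finite on $V\in\mc{P}_n$, and take $\xi\in V$. By Theorem~\ref{thm:normal}, $N\xi$ contains $H\xi$ for some finite index $H\leq G$, so $N\pi(\xi)$ is infinite. Taking $N=R_W$, we see that $R_W$ acts non-trivially on $\mc{T}$, and it moves only vertices below $W$. Taking $n=0$ and $N=G_{(Z)}$, we see that $G_{(Z)}$ is finite on $\Omega$. The last claim follows from Theorem~\ref{thm:abert}.
\end{proof}

\begin{cor}\label{cor:law}
A bounded group of finite state automorphisms is elementary amenable if and only if it satisfies a non-trivial law.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:finite-by-wb}, a law implies condition (2) of Theorem~\ref{thm:main}. Conversely, condition (3) of that theorem gives a law of the form $[a^m,b^m]^e$.
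\end{proof}

\subsection{Self-replicating groups}
In this subsection, $G$ is a self-replicating bounded group that is not virtually abelian, so that $\Omega=\Xo$. Fix a finite symmetric generating set $Y$, and put $C:=\sup_n\alpha_Y(n)$. We aim to show that $\pi$ is injective. This is done by comparing a lower and an upper bound for $|\mc{P}_n|$.

For $U\in\mc{P}_n$, the set $\pi(U)$ is a minimal set for $\St(n)$. Finitely many such sets partition $Z$, so they are open. It follows that $\pi$ is an open map, and the sets $Z_v:=\pi(v\Xo)$ are clopen. Let $k_n$ be the number of prefixes of length $n$ of the points in a fiber of $\pi$. The closure of $G$ in $\Aut(\Xt)$ is transitive on $\Xo$ and permutes the fibers. Hence, $k_n$ does not depend on the fiber, and in the tree of prefixes of a fiber, every vertex of level $n$ has $b_n:=k_{n+1}/k_n$ children.

\begin{lem}\label{lem:fibers}
\begin{enumerate}
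\item If $\pi(\zeta)=\pi(\zeta')$, then $\pi(v\zeta)=\pi(v\zeta')$ for all $v\in\Xt$.
\item $b_n\leq b_{n+1}<d$ for all $n$.
\item $k_nd^n\leq145\,C^3|\mc{P}_n|$ for all $n$.
\item If $g\in G$ fixes a neighborhood of $z\in Z$ pointwise, then $g^{C!}$ fixes $\pi^{-1}(z)$ pointwise.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), let $U\in\mc{P}_n$ contain $v\zeta$. Choose $m$ and $U'\in\mc{P}_m$ with $\zeta\in U'$ and $vU'\subseteq U$, and let $U''\in\mc{P}_m$ contain $\zeta'$. Since $U'\preceq U''$, the group $G_{(U')}$ is finite on $U''$. The map $\phi_v$ sends $P(U)_{(v)}$ into $G_{(U')}$, so $P(U)$ is finite on the neighborhood $vU''$ of $v\zeta'$. By \eqref{eq:open}, $v\zeta$ and $v\zeta'$ lie in the same member of $\mc{Q}_n$, and $n$ was arbitrary.

Claim (1) gives $b_n\leq b_{n+1}$. If some $b_n$ equals $d$, then the fibers are open and $Z$ is finite. This proves (2).

For (3), take $\xi\in U\in\mc{P}_n$. Let $H$ and $J$ be the setwise and pointwise stabilizers of $\pi(U)$. The group $J$ contains $K_n$, as $U\subseteq\xi_n\Xo$. By Lemma~\ref{lem:power} and Theorem~\ref{thm:finite-by-wb}, $H/J$ is not virtually cyclic. The translates of $\pi(U)$ partition $Z$, and the preimage of each is a union of at least $k_n$ members of $\mc{P}_n$. Thus, $[G:H]\leq|\mc{P}_n|/k_n$, and Proposition~\ref{prop:iso} applies.

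For (4), take $\xi\in\pi^{-1}(z)$. Choose $m$ and $W\in\mc{Q}_m$ containing $\xi$ such that $g$ fixes $\pi(W)$ pointwise. Let $H$ and $N$ be the setwise and pointwise stabilizers of $\pi(W)$. Then $K\leq H$, and $NK$ has infinite index in $G$ because it fixes $z$. Proposition~\ref{prop:orbits} gives $|N\xi|\leq C$. Since $g\in N$, the power $g^{C!}$ fixes $\xi$.
\end{proof}

\begin{lem}\label{lem:stable}
There is a finite index $M\normal G$ with the following property: for every infinite $N\normal G$, there is $\delta$ such that $M\leq\sec_N(w)$ whenever $|w|\geq\delta$.
\end{lem}
\begin{proof}
Define $K_n$ and $K$ for $\xi:=xxx\cdots$, and let $M$ be the normal closure of $K$. By Proposition~\ref{prop:iso}, $G/M$ is virtually cyclic, so $M$ is infinite. Theorem~\ref{thm:normal} then shows that $M=MK$ has finite index.

Let $N\normal G$ be infinite. For large $n$, we have $K\leq NK_n\cap G_{(\xi_n)}=N_{(\xi_n)}K_n$. Self-replication gives $K\leq\phi_{\xi_n}(K)$, so $K\leq\sec_N(\xi_n)$. Now apply Lemma~\ref{lem:sec_normal}.
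\end{proof}

Write $\delta(N)$ for the least such $\delta$. For $v\in\Xt$, let $R(v)$ be the group of elements of $G_{(v)}$ that fix $\pi^{-1}(Z\setminus Z_v)$ pointwise. We have $gR(v)g^{-1}=R(g(v))$ for $g\in G$. Hence, $N_n:=\phi_v(R(v))$ is a normal subgroup of $G$ that depends only on $n=|v|$. For large $m$, some $W\in\mc{Q}_m$ meets $v\Xo$ and has $\pi(W)\subseteq Z_v$. Then $R_W\leq R(v)$, so $N_n$ is infinite by Lemma~\ref{lem:tree}. Put $\delta_n:=\delta(N_n)$.

\begin{lem}\label{lem:doubling}
There is a constant $c$ such that $\delta_{2n}\leq\delta_n+c$ for all $n\geq1$.
\end{lem}
\begin{proof}
Put $e:=C!$ and $M_1:=\grp{[a^e,b]\mid a,b\in M}$. This normal subgroup of $G$ is infinite, since $G$ satisfies no law. We show that $c:=\delta(M_1)$ works.

Take words $v,v',w$ with $|v|=|v'|=n$ and $|w|=\delta_n$, and take $a,b\in M$. As $|v'w|\geq\delta_n$, some $r\in R(v)$ fixes $vv'w$ and has section $b$ there. Likewise, some $s'\in R(v')$ fixes $v'w$ and has section $a$ there. Choose $s\in G_{(v)}$ with $s_v=s'$.

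Let $O$ be the open set $Z_v\setminus Z_{vv'}$. A point of $O$ has the form $\pi(v\zeta)$, and $\pi(\zeta)\notin Z_{v'}$ by Lemma~\ref{lem:fibers}(1). The element $s'$ thus fixes $\zeta$, so $s$ fixes $\pi(v\zeta)$. By Lemma~\ref{lem:fibers}(4), $s^e$ fixes $\pi^{-1}(O)$ pointwise. On the other hand, $r$ fixes $\pi^{-1}(Z\setminus Z_v)$ pointwise. Both sets are invariant under $r$ and $s$, so $[s^e,r]\in R(vv')$.

This commutator fixes $vv'w$ and has section $[a^e,b]$ there. Hence, $M_1\leq\sec_{N_{2n}}(w)$, and so $M\leq\sec_{N_{2n}}(ww')$ whenever $|w'|\geq c$.
\end{proof}

\begin{thm}\label{thm:wb}
A self-replicating bounded group $G\leq\Aut(\Xt)$ that is not virtually abelian is weakly branch on $\Xt$.
\end{thm}
\begin{proof}
Every point of $\Xo$ lies in exactly $k_n$ of the sets $\pi^{-1}(Z_v)$ with $|v|=n$, and $G$ permutes these sets transitively. Each of them thus has uniform measure $k_n/d^n$. This number is strictly decreasing in $n$ by Lemma~\ref{lem:fibers}(2). If $|v|=n$ and $|u|=n-1$, it follows that $Z_u\not\subseteq Z_v$. The group $R(v)$ then fixes a point of $u\Xo$, and so it fixes $u$. We conclude that $R(v)\leq\St(n-1)$.

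Consequently, $M\leq\sec_{\St(n-1)}(u)$ for all $u$ of length $n+\delta_n$. As $M$ has at most $[G:M]$ components, at most $[G:M]$ members of $\mc{P}_{n-1}$ meet $u\Xo$. Together with Lemma~\ref{lem:fibers}(3), this yields
\[
k_{n-1}d^{n-1}\leq145\,C^3\,[G:M]\,d^{\,n+\delta_n}.
\]
For $n$ a power of $2$, Lemma~\ref{lem:doubling} gives $\delta_n\leq\delta_1+c\log_2n$, so $k_{n-1}$ is bounded by a polynomial in $n$. If some $b_m$ were at least $2$, then $k_n$ would grow exponentially by Lemma~\ref{lem:fibers}(2). Hence, all $b_m$ equal $1$, and $\pi$ is a homeomorphism.

Every set $v\Xo$ therefore contains a member $W$ of some $\mc{Q}_m$. The group $R_W$ is non-trivial and is supported in $v\Xo$.
\end{proof}

Combining Theorem~\ref{thm:wb} with Corollary~\ref{cor:level_trans} and Lemma~\ref{lem:va}, we obtain the following.

\begin{cor}\label{cor:trichotomy}
A self-replicating bounded group is infinite cyclic, infinite dihedral, or weakly branch and not elementary amenable.
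\end{cor}

\section{Self-replicating groups of unbounded activity}

\subsection{Virtually abelian quotients}
We need the ordinal-valued construction rank $\rk$ on $\EG$; see \cite{Osin} and \cite[Section 2.3]{JSW}. The groups of rank $0$ are the finite groups and the abelian groups. The rank does not increase on passing to a subquotient. A finitely generated $H\in\EG$ of positive rank has a normal subgroup $L$ with $\rk(L)<\rk(H)$ and $H/L$ finite or abelian. The next proposition uses the verbal subgroup argument of \cite[Lemma 4.2]{JSW}.

\begin{prop}\label{prop:quotient}
If $G$ is finitely generated, self-replicating, and elementary amenable, then there is $N\normal G$ such that $\sec_N(x)=N$ for $x\in X$ and $G/N$ is infinite and virtually abelian.
\end{prop}
\begin{proof}
Let $H$ have least rank among the finite index subgroups of $G$. If $\rk(H)=0$, then $H$ is abelian, and we take $N=1$. Otherwise, take $L\normal H$ as above. The choice of $H$ forces $H/L$ to be abelian.

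Let $H_0$ be the normal core of $H$. For a group $\Gamma$, let $V(\Gamma)$ be the verbal subgroup given by the laws of the finite group $G/H_0$. The variety generated by a finite group is locally finite, so $V(G)\leq H_0$ has finite index in $G$. Put $N_0:=[V(G),V(G)]\leq L$ and $N_{i+1}:=\sec_{N_i}(x)$. The map $\phi_x$ sends $[V(G_{(x)}),V(G_{(x)})]$ onto $N_0$, so $N_0\leq N_1$. The $N_i$ thus form an increasing chain of normal subgroups. Since $G/N_0$ is finitely generated and virtually abelian, the chain stabilizes at some $N$. This group is a subquotient of $L$, so $\rk(N)<\rk(H)$, and $N$ has infinite index.
\end{proof}

Given such an $N$, put $Q:=G/N$, and let $Q_v$ be the image of $G_{(v)}$ in $Q$. Since $\sec_N(v)=N$, the map $\phi_v$ induces a surjection $\bar\phi_v\colon Q_v\to Q$. Its kernel is finite, as $Q_v$ and $Q$ have the same Hirsch length.

\subsection{Slowly growing activity}

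\begin{thm}\label{thm:activity}
Let $G$ be a finitely generated, self-replicating, elementary amenable group of finite state automorphisms. If $\alpha_g(n)=o(2^n)$ for all $g\in G$, then $G$ is virtually abelian. If each $\alpha_g$ is bounded by a polynomial, then $G$ is infinite cyclic or infinite dihedral.
\end{thm}
\begin{proof}
Take $N$ and $Q$ as above, and let $k$ be the size of the orbits of $N$ on $X$. By Lemma~\ref{lem:sec_normal}, $[Q:Q_v]=(d/k)^n$ for $v\in X^n$. Fix a word length on $Q$, and put $s(h):=\lim_i|h^i|/i\leq|h|$. Since $Q$ is virtually abelian, there is $c>0$ such that $s(h)\geq c$ for all $h$ of infinite order.

Take $a\in G$ whose image $\bar a\in Q$ has infinite order. As $a$ is finite state, the images in $Q$ of its sections have length at most some $B$. Consider a cycle of $a$ on $X^n$, of length $\ell$ and through $v$, and say that $a$ has non-trivial section at exactly $m$ of its vertices. Then $\bar\phi_v(\bar a^\ell)$ has length at most $Bm$. The least $\ell_0\geq1$ with $\bar a^{\ell_0}\in Q_v$ divides $\ell$ and is at most $(d/k)^n$. The element $\bar\phi_v(\bar a^{\ell_0})$ has infinite order, so
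\[
Bm\geq s(\bar\phi_v(\bar a^\ell))=\frac{\ell}{\ell_0}\,s(\bar\phi_v(\bar a^{\ell_0}))\geq c\,\ell\,(k/d)^n.
\]
Summing over the cycles gives $B\alpha_a(n)\geq ck^n$. The hypothesis now forces $k=1$, so $N=1$ and $G=Q$. The second assertion follows from Lemma~\ref{lem:va}.
\end{proof}

\subsection{Rational maps}
Let $f$ be a rational map of degree $d\geq2$ whose post-critical set $P$ is finite. Put $\mc{M}:=\widehat{\mathbb{C}}\setminus P$ and $\mc{M}_1:=f^{-1}(\mc{M})\subseteq\mc{M}$. The group $\IMG(f)$ is the image of $\Gamma:=\pi_1(\mc{M})$ under its monodromy action on the tree of iterated preimages of a base point.

We recall the standard description of this action from \cite[Chapter 5]{N05}. The tree may be identified with $\Xt$ so that $\IMG(f)$ is self-similar. The covering $f\colon\mc{M}_1\to\mc{M}$ identifies $\pi_1(\mc{M}_1)$ with the stabilizer $\Gamma_{(x)}$ of a letter. The inclusion $\mc{M}_1\subseteq\mc{M}$ gives a surjection $\phi\colon\Gamma_{(x)}\to\Gamma$, which induces $\phi_x$. In particular, $\IMG(f)$ is self-replicating. Let $p\colon\widetilde{\mc{M}}\to\mc{M}$ be the universal covering, with deck group $\Gamma$. There are then a covering $p_1\colon\widetilde{\mc{M}}\to\mc{M}_1$ and a non-constant holomorphic map $\sigma\colon\widetilde{\mc{M}}\to\widetilde{\mc{M}}$ with
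\[
f\circ p_1=p,\qquad p\circ\sigma=p_1,\qquad\sigma\circ\gamma=\phi(\gamma)\circ\sigma\quad\text{for }\gamma\in\Gamma_{(x)}.
\]

\begin{lem}\label{lem:differential}
If $\IMG(f)$ is elementary amenable, then for some $m\geq1$ there is a non-zero meromorphic $m$-differential $\Theta$ on $\widehat{\mathbb{C}}$, with poles of order at most $m$, such that $f^*\Theta$ is a constant multiple of $\Theta$.
\end{lem}
\begin{proof}
A virtual character of $\Gamma$ is a homomorphism $\chi\colon\Delta\to\Rb$ on a finite index subgroup. Two of them are identified if they agree on a finite index subgroup. The surface $S:=\widetilde{\mc{M}}/\Delta$ is compact of genus $g$ with $n\geq1$ points removed. Call a holomorphic $1$-form on $S$ normalized if it has at most simple poles at the punctures, with purely imaginary residues. These forms make up a real vector space of dimension $2g+n-1=\dim H^1(S,\Rb)$. If the real part of such a form has no periods, then its residues vanish, and so the form is zero. There is thus a unique normalized form whose real part has periods $\chi$. Let $\omega_\chi$ be its lift to $\widetilde{\mc{M}}$.

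A non-constant holomorphic map between such surfaces that extends to the compactifications pulls normalized forms back to normalized forms. Hence, $\omega_\chi$ does not depend on $\Delta$, and $\gamma^*\omega_\chi=\omega_{\chi'}$ for $\gamma\in\Gamma$, where $\chi'(\eta):=\chi(\gamma\eta\gamma^{-1})$. The map $\sigma$ descends to a map $\widetilde{\mc{M}}/\phi^{-1}(\Delta)\to S$, which lifts the inclusion $\mc{M}_1\subseteq\mc{M}$ to finite covers. It therefore extends to the compactifications, and $\sigma^*\omega_\chi=\omega_{\chi\circ\phi}$.

Let $Q$ be the quotient of $\IMG(f)$ given by Proposition~\ref{prop:quotient}. The virtual characters of $\Gamma$ that come from $Q$ form a non-zero finite dimensional space. The group $\Gamma$ acts on this space through a finite quotient. The space is also stable under $\chi\mapsto\chi\circ\phi$, because $\phi$ induces $\bar\phi_x$. Let $E$ be the complex span of the corresponding forms $\omega_\chi$. Then $\Gamma$ acts on $E$ through a finite group $\Phi$, and $\sigma^*$ is an injective, hence bijective, endomorphism of $E$. For $\gamma\in\Gamma_{(x)}$, we have $\gamma^*\sigma^*=\sigma^*\phi(\gamma)^*$. As $\phi$ is onto and $\Phi$ is finite, $\sigma^*$ normalizes $\Phi$.

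Take a non-zero $\omega\in E$ with $\sigma^*\omega=\lambda\omega$, and put $m:=|\Phi|$. The product $\prod_{\psi\in\Phi}\psi(\omega)$ is a non-zero $\Gamma$-invariant $m$-differential, so it equals $p^*\Theta$ for some $\Theta$ on $\mc{M}$. On a finite cover it is a product of $m$ forms with at most simple poles. Thus, $\Theta$ is meromorphic with poles of order at most $m$. Since $\sigma^*$ normalizes $\Phi$,
\[
p_1^*\Theta=\sigma^*p^*\Theta=\lambda^mp^*\Theta=\lambda^mp_1^*f^*\Theta.
\]
We conclude that $f^*\Theta=\lambda^{-m}\Theta$.
\end{proof}

For $y\in\widehat{\mathbb{C}}$, let $w(y)\in\{1,2,\dots,\infty\}$ be the least common multiple of the local degrees $\deg_z(f^n)$, taken over all $n$ and $z\in f^{-n}(y)$. These weights define the orbifold of $f$, whose Euler characteristic is $2-\sum_y(1-1/w(y))$. This number is never positive. It vanishes exactly when $f$ is conjugate to $z^{\pm d}$, to a Chebyshev polynomial or its negative, or to a Latt\`es map; see \cite[Section 9]{DH} and \cite{Mil}. Passing from an invariant differential to the orbifold, as we do next, is a classical argument.

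\begin{thm}\label{thm:rational}
For a post-critically finite rational map $f$ of degree at least $2$, the following are equivalent:
\begin{enumerate}
\item $\IMG(f)$ is elementary amenable.
\item The orbifold of $f$ has Euler characteristic zero.
\item $\IMG(f)$ is virtually abelian.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (1), take $\Theta$ from Lemma~\ref{lem:differential}, and put $\nu(z):=m+\ord_z\Theta\geq0$. Then $\nu=m$ outside a finite set, and
\[
\sum_z(m-\nu(z))=2m\quad\text{and}\quad\nu(z)=\deg_z(f)\,\nu(f(z)).
\]
We claim that $1/w(y)\geq\nu(y)/m$ for all $y$. We may assume that $\nu(y)>0$. If $f^n(z)=y$, then $\nu(z)>0$. A point with finite backward orbit lies on a cycle containing a critical point, and $\nu$ vanishes on such a cycle. The backward orbit of $z$ is thus infinite, so $f^j(z')=z$ for some $j$ and some $z'$ with $\nu(z')=m$. Then
\[
m=\deg_{z'}(f^j)\deg_z(f^n)\,\nu(y).
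\]
It follows that $w(y)$ divides the integer $m/\nu(y)$, proving the claim. We deduce that $\sum_y(1-1/w(y))\leq2$, so (2) holds.

If $w(y)$ is finite, the $w(y)$-th power of a small loop around $y$ acts trivially on the tree of preimages. Hence, $\IMG(f)$ is a quotient of the fundamental group of the orbifold. When (2) holds, the orbifold is Euclidean, and this group is virtually abelian. Finally, (3) clearly implies (1).
\end{proof}

\begin{cor}\label{cor:poly}
Let $f$ be a post-critically finite polynomial of degree $d\geq 2$ that is not conjugate to $z^d$ or to a Chebyshev polynomial or its negative. Then $\IMG(f)$ is weakly branch on the tree of preimages.
\end{cor}
\begin{proof}
By \cite[Theorem 6.10.8]{N05}, the tree can be identified with $\Xt$ so that $\IMG(f)$ is a self-replicating bounded automata group. It is not virtually abelian by Theorem~\ref{thm:rational}, so Theorem~\ref{thm:wb} applies.
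\end{proof}

\section{Examples}
The constructions below are of a familiar kind. We include them to show that the hypotheses of our theorems are needed.

\subsection{The group $\Zb\wr\Zb$}\label{ssec:wreath}
This example is a variant of the tree-wreathing of A. Brunner and Sidki, \cite{BS}. On $X=\{0,1,2\}$, define
\[
\begin{array}{lll}
a(0w)=1w,& a(1w)=0a(w),& a(2w)=2w,\\
b(0w)=0b(w),& b(1w)=1w,& b(2w)=2a(w).
\end{array}
\]
Both elements are finite state, $\alpha_a(n)=1$, and $\alpha_b(n)=n+1$. Read $u\in\{0,1\}^n$ as a residue modulo $2^n$, with the least significant digit first. The conjugate $a^jba^{-j}$ sends $u2w$ to $u2a(w)$ if $u\equiv j$, and it fixes $u2w$ otherwise. These conjugates commute, and taking $n$ large shows that they are independent. Hence, $\grp{a,b}\cong\Zb\wr\Zb$. This group is metabelian, torsion-free, and not virtually abelian, so Theorem~\ref{thm:main_intro} fails for linear activity.

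Now modify $b$ as follows. If $n=2^k$, let it act on $0^n2w$ by applying $a$ to the first $k$ letters of $w$ only, and let it fix all other words. The new element is bounded. Its section at $0^{2^k}2$ has order $2^k$, so together with $a$ it again generates $\Zb\wr\Zb$. Theorem~\ref{thm:main_intro} thus also fails without the finite state hypothesis.

\subsection{Level transitive lamplighter groups}\label{ssec:lamp}
Let $I$ be an infinite set of positive integers, no two of them consecutive. Write a point of $\{0,1\}^\omega$ as a pair $(\eta,\zeta)$. Here $\zeta$ lists the digits in the positions from $I$, and the remaining digits form the $2$-adic integer $\eta$. Put $a(\eta,\zeta):=(\eta+1,\zeta)$. Let $b$ change the digit in position $i\in I$ exactly when all earlier digits of $\eta$ are $0$. Both elements have activity $2^{|I\cap[1,n]|}$.

Each conjugate $a^jba^{-j}$ adds to $\zeta$ a function of $\eta$, so the conjugates generate an abelian group of exponent $2$. They are distinct, since $a^jba^{-j}$ changes all digits of $\zeta$ only when $\eta=j$. The group $G:=\grp{a,b}$ is thus metabelian and not virtually abelian. Given $\eta$ and $l\geq1$, some conjugate changes exactly the first $l$ digits of $\zeta$, so $G$ is level transitive. For sparse $I$, the activity tends to infinity as slowly as we wish. Boundedness therefore cannot be relaxed in Theorem~\ref{thm:trans_intro}.

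Take next $I$ to be the odd numbers, and group the digits in pairs. On the alphabet $\{0,1\}^2$, we have
\[
\begin{array}{ll}
a((j,0)w)=(j,1)w,& a((j,1)w)=(j,0)a(w),\\
b((j,0)w)=(1-j,0)b(w),& b((j,1)w)=(1-j,1)w.
\end{array}
\]
The elements $a^2$ and $baba^{-1}$ fix the letter $(0,0)$ and have sections $a$ and $b$ there. Hence, $G$ is self-replicating, and its generators are finite state of activity $2^n$. The bound in Theorem~\ref{thm:activity_intro} is thus optimal.

These examples leave one case undecided, and our methods do not settle it.

\begin{quest}
Let $G$ be a finitely generated, level transitive, elementary amenable group of finite state automorphisms of polynomial activity. If $G$ is not assumed to be self-replicating, must it still be virtually abelian?
\end{quest}

\end{document}
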